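# Sharp geometric mixing rates for steady planar flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crippa, Lucà and Schulze proved polynomial upper bounds for the geometric mixing scale of a scalar advected by one particular vortex in the disk. We determine the optimal rate for bounded $W^{s,p}$ data, $0<s\le1$, $1\le p<\infty$, for their vortex and for every Morse Hamiltonian flow whose period function is of finite type. There is no restriction on the support of the data. For the original vortex we also find the optimal dependence on the accuracy parameter for continuous data. The same method gives the optimal $H^1\to H^{-1}$ rate. For the cellular flow this rate is $t^{-1}$, improving the known bound $t^{-1/3+\delta}$.

## 1. Introduction

Let $M$ be a flat two-torus or the closure of a bounded smooth planar domain. Let $u=\nabla^\perp H$ be a steady field tangent to $\partial M$, with flow $\Phi_t$. The solution of the transport equation with datum $f$ is $f_t=f\circ\Phi_{-t}$.

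For the flows considered here almost every orbit is closed. Let $Pf(x)$ be the time average of $f$ over the orbit of $x$. The operator $P$ is self-adjoint, is a contraction on every $L^p$, and satisfies $P(f_t)=Pf$.

Extend functions on $M$ to $\mathbb R^2$ periodically or by zero. For $\|f\|_\infty=1$ and $\kappa\in(0,1)$, set
$$
\mathcal G_\kappa(f,t)=\inf\Big\{r>0:\ \sup_{z\in\mathbb R^2}\frac1{\pi r^2}\Big|\int_{B_r(z)}(f_t-Pf)\Big|\le\kappa\Big\}.
$$
When $Pf=0$, this is the geometric mixing scale of Bressan [4], in the form used in [9].

### 1.1 Previous results

Crippa, Lucà and Schulze [9] studied the vortex
$$
u(x)=-2\pi|x|\,x^\perp\quad\text{on the unit disk}. \tag{1.1}
$$
For bounded data with $Pf=0$ they proved that $\mathcal G_\kappa\to0$ and that, for large $t$,
$$
\mathcal G_\kappa\le C\kappa^{-2}t^{-1}\ \text{ if $f$ is continuous},\qquad 
\mathcal G_\kappa\le C_{f,\kappa}\,t^{-\alpha/2}\ \text{ if } f\in W^{\alpha,1},\ 0<\alpha\le1. \tag{1.2}
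$$
Zillinger [13] compared the geometric scale with the $H^{-1}$ norm. In two dimensions his comparison loses a square root, so it turns $t^{-1}$ decay in $H^{-1}$ into $t^{-1/2}$. Bonicatto and Marconi [3] proved lower bounds of order $t^{-1}$ for steady planar $BV$ fields.

For $H^1$ data, sharp $H^{-1}$ rates are known for shear flows [1] and power-law vortices [8]. For the cellular flow $H=\sin x_1\sin x_2$, Bruè, Coti Zelati and Marconi [5, Theorem 3] showed that the $H^1\to H^{-1}$ rate lies between $t^{-1}$ and $t^{-1/3+\delta}$, for every $\delta>0$. The exponent $1/3$ comes from their estimates near the saddles.

Recently Hu, Li and Zhang [10] proved $t^{-1}$ decay in $H^{-1}$ for a general class of Hamiltonians. Their data must be supported away from equilibria, separatrices and critical points of the period. Under the same restrictions they obtained the rate $t^{-1}$ for a covering scale of Lipschitz sets, in which the accuracy is not prescribed.

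### 1.2 New results

We call $H\in C^2(M)$ *admissible* if the following conditions hold.

1. $H$ is smooth away from its critical points. On $\partial M$ it is locally constant and $\nabla H\neq0$.
2. Each critical point $x_0$ is either nondegenerate, with $H$ smooth nearby, or a *power-law vortex*: near $x_0$ one has $u=c|x-x_0|^k(x-x_0)^\perp$ with $c\ne0$ and real $k\ge1$. Critical points other than saddles are called *centres*.
3. Regard the period $T$ locally as a function of $H$. At every closed orbit and every nondegenerate centre, some derivative $T^{(j)}$ with $j\ge1$ is nonzero.

If $j$ is the least such index, a closed orbit has *order* $j$ and a nondegenerate centre has order $2j$. A power-law vortex has order $k$. Let $n$ be the largest order of a closed orbit and $m$ the largest order of a centre. Both are finite (see Section 2).

The vortex (1.1) is admissible with $n=m=1$. The cellular flow is admissible with $n=1$ and $m=2$, because its period on $\{|H|=h\}$,
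$$
T=4\int_0^{\pi/2}\big(1-(1-h^2)\sin^2\tau\big)^{-1/2}d\tau,
$$
has negative derivative on $(0,1]$.

Let $0<s\le1$, $1\le p<\infty$ and $\sigma=sp$. Write $\|f\|_{s,p}$ for the norm of the Sobolev–Slobodeckij space $W^{s,p}(M)$. When $s=p=1$ we use the larger space $BV$. Define an orbit rate and a centre rate by
$$
r_{\rm o}(t)=\begin{cases}t^{-\sigma/(2+(n-2)\sigma)},&\sigma<1,\\ \big(t^{-1}(\log t)^{p-1}\big)^{1/n},&\sigma=1,\\ t^{-1/n},&\sigma>1,\end{cases}
\qquad
r_{\rm c}(t)=\begin{cases}t^{-\sigma/(2+(m-1)\sigma)},&\sigma\le2,\\0,&\sigma>2.\end{cases}
$$
If there are no centres, set $r_{\rm c}=0$.

**Theorem 1.** *Let $H$ be admissible and $\kappa\in(0,1)$. All data are normalized by $\|f\|_\infty=1$.*

**(a)** *For every sufficiently large $R$ there are $C$ and $t_0$ such that, for all $t\ge t_0$,*
$$
C^{-1}\big(r_{\rm o}(t)+r_{\rm c}(t)\big)\le\sup_{\|f\|_{s,p}\le R}\mathcal G_\kappa(f,t)\le C\big(r_{\rm o}(t)+r_{\rm c}(t)\big).
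$$
*The lower bound already holds among data with $Pf=0$.*

**(b)** *If $f\in W^{s,p}$ is continuous at the centres, then $\mathcal G_\kappa(f,t)=O(r_{\rm o}(t))$.*

**(c)** *If $f$ is continuous, then $\mathcal G_\kappa(f,t)=O(t^{-1/n})$, and some smooth datum attains this rate. If $f$ is merely bounded, then $\mathcal G_\kappa(f,t)\to0$.*

**(d)** *For every positive function $\omega(t)\to0$ there is a single $f\in W^{s,p}$ with $Pf=0$ and*
$$
\limsup_{t\to\infty}\frac{\mathcal G_\kappa(f,t)}{\omega(t)\,(r_{\rm o}(t)+r_{\rm c}(t))}=\infty.
$$
*The same holds with $r_{\rm o}$ in place of $r_{\rm o}+r_{\rm c}$ and with $f$ vanishing near the centres.*

In particular, the following rates are optimal.

| Bounded data | Vortex (1.1) | Cellular flow |
|---|---|---|
| $W^{s,p}$, $sp\le2$ | $t^{-sp/2}$ | $t^{-sp/(2+sp)}$ |
| $BV$ | $t^{-1/2}$ | $t^{-1/3}$ |
| $H^1$ | $t^{-1}$ | $t^{-1/2}$ |
| $W^{\alpha,1}$, continuous at the centres | $t^{-\alpha/(2-\alpha)}$ | $t^{-\alpha/(2-\alpha)}$ |
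| continuous | $t^{-1}$ | $t^{-1}$ |

Thus the exponent $\alpha/2$ in (1.2) cannot be raised on all of $W^{\alpha,1}$, and the only obstruction is the behaviour of the datum at the origin. Saddles and separatrices never affect the rates.

For the original vortex we also improve the dependence on $\kappa$.

**Theorem 2.** *Let $u$ be given by (1.1) and let $\|f\|_\infty=1$.*

**(a)** *If $f$ is continuous, then $\limsup_{t\to\infty}t\,\mathcal G_\kappa(f,t)\le1/\kappa$. For $f=x_1$ one has $\liminf_{t\to\infty} t\,\mathcal G_\kappa(f,t)\ge c/\kappa-1$, with an absolute constant $c>0$.*

**(b)** *If $f\in W^{s,p}$, then for all $t>0$*
$$
\mathcal G_\kappa(f,t)\le\max\Big\{\frac2{\kappa t},\ C_{s,p}\Big(\frac{\|f\|_{s,p}}\kappa\Big)^{p/2}t^{-sp/2}\Big\}.
$$
*If moreover $s<1$ and $sp<2$, then $\mathcal G_\kappa(f,t)=o(t^{-sp/2})$.*

Finally, let $H^{-1}$ denote the dual of $H^1(M)$.

**Theorem 3.** *For admissible $H$ and large $t$,*
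$$
\sup_{\|f\|_{H^1}\le1}\|f_t-Pf\|_{H^{-1}}\asymp t^{-1/n}+t^{-2/m},
$$
*where the last term is omitted if there are no centres. For the cellular flow the rate is $t^{-1}$.*

This closes the gap between the two mixing bounds of [5, Theorem 3]. For admissible flows it also gives the sharp upper bound without the support restrictions of [10]. The lower bound $t^{-2/m}$ at a nondegenerate centre is due to [5, Theorem 2].

As in [9], we approximate the datum at a scale depending on $t$. We use period–angle coordinates as in [5], and an integration by parts familiar from the vector field method for phase mixing [6, 11]. The main new estimate is Lemma 5. It applies this integration by parts to the $p$-th powers of the dyadic pieces of the datum. It also allows a cutoff near the saddles, which removes the logarithmic losses there.

### 1.3 Facts about Sobolev spaces

For $1\le p\le\infty$ let
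$$
K_p(f,\delta)=\inf\big\{\|f-g\|_p+\delta\|\nabla g\|_p:\ g\text{ Lipschitz on }M\big\}.
$$
If $|f|\le1$, truncation shows that we may require $|g|\le1$. By density, $K_p(f,\delta)\to0$ as $\delta\to0$ if $f\in L^p$ with $p<\infty$, or if $f$ is continuous and $p=\infty$.

For $s<1$ one has $W^{s,p}=(L^p,W^{1,p})_{s,p}$. The discrete $K$- and $J$-descriptions of this space [2, Chapter 3] give the following facts. First, for all $\delta>0$,
$$
K_p(f,\delta)\lesssim\delta^s\|f\|_{s,p},\qquad
\sum_{j\ge0}\Big(\frac{K_p(f,2^{-j}\delta)}{(2^{-j}\delta)^s}\Big)^p\lesssim\|f\|_{s,p}^p. \tag{1.3}
$$
The first inequality also holds for $s=1$, by smooth approximation.

Second, if $\Lambda\ge1$, $|f^j|\le1$ and $|\nabla f^j|\le2^j\Lambda$, then
$$
\Big\|\sum_{j=1}^Nf^j\Big\|_{s,p}^p\lesssim\sum_{j=1}^N|\operatorname{supp}f^j|\,(2^j\Lambda)^\sigma. \tag{1.4}
$$
For $s=1$, (1.4) follows by direct computation when the gradients have almost disjoint supports, and in particular when $N=1$.

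## 2. Coordinates

Let $\mathbb T=\mathbb R/\mathbb Z$. A *chart* is a system of coordinates $(y,\theta)\in I\times\mathbb T$ on an invariant set such that
$$
\Phi_t(y,\theta)=(y,\theta+t\Omega(y)),\qquad dx=w(y)\,dy\,d\theta.
$$
A family of closed orbits has a *standard chart*. Take $y=\pm H+\text{const}$, put $\theta=0$ on an integral curve of $\nabla H$, and let $\theta$ be the travel time from that curve divided by the period. Then $\Omega=1/T$, $w=T$ and $\partial_\theta=Tu$.

We use the isochore Morse lemma [7]. It states that near a nondegenerate critical point there are smooth area-preserving coordinates $\xi$ in which $H=F(|\xi|^2)$ or $H=F(\xi_1\xi_2)$, with $F$ smooth and $F'(0)\neq0$. In particular, $T$ is a smooth function of $H$ up to a nondegenerate centre.

We need three kinds of chart. Each carries a vector field, acting on functions as a derivation, of the form
$$
Z=\frac1{\Omega'}\partial_y+\beta\,\partial_\theta. \tag{2.1}
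$$

**Annuli.** Around a closed orbit of order $k$, use the standard chart with that orbit at $y=0$. Here $|y|<y_0$, or $0\le y<y_0$ at the boundary, and $w\asymp1$.

**Discs.** Around a centre of order $k$, let $(y,2\pi\theta)$ be polar coordinates for $\xi$. At a power-law vortex take $\xi=x-x_0$. Here $w=2\pi y$.

In both cases, for small $y_0$, we have $|\Omega'|\asymp|y|^{k-1}$ and $|\Omega''|\lesssim|y|^{k-2}$. We take $\beta=0$, so that
$$
|Z|\lesssim|y|^{1-k},\qquad|\operatorname{div}Z|=\frac{|(w/\Omega')'|}{w}\lesssim|y|^{-k}. \tag{2.2}
$$

**Collars.** Let $\Sigma$ be the union of those components of level sets of $H$ that contain a saddle. It is a finite graph with smooth edges. It has arbitrarily small invariant neighbourhoods $U$ such that $U\setminus\Sigma$ is a finite union of families of closed orbits. We call these families collars.

On a collar use the standard chart with $y\in(0,y_0)$ and $y\to0$ at $\Sigma$. Put $\ell=\log(1/y)$, which we may assume is at least $2$, and
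$$
Z=\frac{\nabla y}{\Omega'\,|\nabla y|^2}.
$$
This field has the form (2.1), and $\beta=0$ on $\{\theta=0\}$.

**Lemma 4.** *If $U$ is small enough, the following hold on each collar.*

**(a)** *The speed $|u|$ is comparable to the distance to the nearest saddle, and $y\asymp|u|\operatorname{dist}(\cdot,\Sigma)$. In particular, $\operatorname{dist}(\cdot,\Sigma)^2\lesssim y\lesssim|u|^2$.*

**(b)** *$T\asymp\ell$, $\ 1/\Omega'\asymp y\ell^2$ and $|(w/\Omega')'|\lesssim\ell^2w$.*

**(c)** *$|Z|\lesssim y\ell^2/|u|\lesssim1$ and $|\operatorname{div}Z|+|\beta|+|\partial_\theta\beta|\lesssim\ell^2$.*

**(d)** *During one period, the orbit at level $y$ spends time $O(\varepsilon/\sqrt y)$ in any ball of radius $\varepsilon$. For $\Lambda\ge2$ it spends time $O(\log\Lambda)$ in $\{|u|\le\Lambda\sqrt y\}$.*

*Proof.* Around each saddle fix a small box $|\xi_1|,|\xi_2|\le r_0$. In the box,
$$
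y\asymp|\xi_1\xi_2|,\qquad |u|\asymp\max_i|\xi_i|,\qquad\operatorname{dist}(\cdot,\Sigma)\asymp\min_i|\xi_i|.
$$
Outside the boxes, $|u|\asymp1$ and $y\asymp\operatorname{dist}(\cdot,\Sigma)$. This proves (a).

The orbits of a collar follow a fixed cyclic sequence of edges of $\Sigma$. By transversality, the travel times between boxes are smooth functions of $y\in[0,y_0]$.

Inside a box, an orbit runs along a branch of $|\xi_1\xi_2|=q(y)$, where $q$ is smooth and $q(0)=0<q'(0)$. On this branch $\log|\xi_1|$ changes at a constant speed $\mu(y)$, which is smooth and positive on $[0,y_0]$. The crossing time is therefore $\mu^{-1}\log(r_0^2/q)$. Summing over the pieces gives
$$
T=T_1(y)\,\ell+T_2(y),\qquad T_1,T_2\in C^\infty([0,y_0]),\quad T_1(0)>0.
$$
For small $y_0$ it follows that $T\asymp\ell$, $-T'\asymp1/y$ and $|T''|\lesssim y^{-2}$. Hence $1/\Omega'=-T^2/T'\asymp y\ell^2$ and $|(1/\Omega')'|\lesssim\ell^2$. Since $w=T$, this gives (b).

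The bound on $|Z|$ follows from (a), (b) and $|\nabla y|=|u|$. Moreover,
$$
|\operatorname{div}Z|=\Big|\Big(\frac1{\Omega'}\Big)'+\frac1{\Omega'}\operatorname{div}\frac{\nabla y}{|\nabla y|^2}\Big|\lesssim\ell^2+\frac{y\ell^2}{|u|^2}\lesssim\ell^2.
$$
In coordinates, $\operatorname{div}Z=(w/\Omega')'/w+\partial_\theta\beta$, so $|\partial_\theta\beta|\lesssim\ell^2$. Integrating from $\theta=0$ bounds $\beta$ and proves (c).

An orbit consists of boundedly many uniformly smooth arcs and of hyperbola branches, which are monotone graphs in the coordinates $\xi$. Its length inside a ball of radius $\varepsilon$ is therefore $O(\varepsilon)$. Its speed is $\gtrsim\sqrt y$, which gives the first claim of (d).

In a box, $|u|\le\Lambda\sqrt y$ forces $\sqrt y/\Lambda\lesssim|\xi_1|\lesssim\Lambda\sqrt y$. This range is crossed in time $O(\log\Lambda)$. The total time outside the boxes is $O(1)$, so the second claim follows. ∎

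By compactness, $M$ is covered by $U$ and finitely many discs and annuli. Every closed orbit with $y\ne0$ in one of these charts has order one, so $n$ is finite.

Let $\mathcal N$ be the union of $\Sigma$, $\partial M$, the centres, and the orbits $\{y=0\}$ of the chosen annuli. Call $B=B_\varepsilon(x)$ a *good ball* if $x\in M$ and $\operatorname{dist}(x,\mathcal N)\ge2\varepsilon$. We always take $\varepsilon$ so small that the closure of each good ball lies in a single chart.

## 3. The estimate on a good ball

In a chart define
$$
Qg(y,\theta)=\int_0^1\big(\tfrac12-\tau\big)\,g(y,\theta-\tau)\,d\tau.
$$
The operator $Q$ commutes with $\partial_y$ and satisfies
$$
\partial_\theta Qg=Q\partial_\theta g=g-Pg,\qquad|Qg|\le P|g|,\qquad\|Qg\|_p\le\tfrac14\|g\|_p.
$$
Let $g$ be Lipschitz and $G=Qg$. Applying $Z$ to $G_t(y,\theta)=G(y,\theta-t\Omega(y))$ gives
$$
Z(G_t)=\big(\partial_yG/\Omega'\big)_t-(t-\beta)(g_t-Pg).
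$$
Also,
$$
\partial_yG/\Omega'=Q(Zg-\beta\partial_\theta g)=Q(Zg+g\,\partial_\theta\beta)-\beta g+P(\beta g).
$$
Therefore, almost everywhere,
$$
t(g_t-Pg)=-Z(G_t)+\big(Q(Zg+g\,\partial_\theta\beta)\big)_t+\beta(g_t-Pg)-(\beta g)_t+P(\beta g). \tag{3.1}
$$

Fix a smooth radial probability density $\phi$ supported in $B_1$, and let $\phi^\varepsilon=\varepsilon^{-2}\phi(\cdot/\varepsilon)$. Given a good ball $B=B_\varepsilon(x)$, write $\langle g\rangle=(\phi^\varepsilon*g)(x)$, and let $S$ be the union of the orbits meeting $\overline B$.

**Lemma 5.** *Suppose that a smooth function $\chi:S\to[0,1]$ and positive numbers $a,b,\nu,\eta$ satisfy, on $S$,*
$$
\varepsilon^{-1}|Z|+|\operatorname{div}Z|+|\beta|+|\partial_\theta\beta|+|Z\chi|\le a,
$$
$$
\chi|Z|\le b,\qquad P1_B\le\nu,\qquad P(1-\chi)\le\eta.
$$
*Let $N\ge0$ be the least integer with $2^N\nu\ge1$. If $|f|\le1$ and $t\ge4a$, then*
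$$
|\langle f_t-Pf\rangle|\le2\eta+C\frac at+C\mathcal E,
$$
*where $\mathcal E$ is any one of*
$$
\mathcal E_p=\sum_{j=0}^N\Big(\frac{2^j\nu}{\varepsilon^2}\Big)^{1/p}K_p\Big(f,\frac{2^{-j}b}t\Big)\quad(1\le p<\infty),
$$
$$
\mathcal E_{BV}=\frac{\nu b}{t\varepsilon^2}\|f\|_{BV},\qquad\mathcal E_\infty=K_\infty\Big(f,\frac bt\Big).
$$
*The constant $C$ depends only on $p$ and $\phi$.*

*Proof.* Put $[g]=\varepsilon^{-2}\int_BP|g|$. We have $\int_BP(|g|^p)=\int_S(P1_B)|g|^p$. Jensen's inequality therefore gives, for $1\le p\le\infty$,
$$
\langle P|g|\rangle\lesssim[g]\lesssim(\nu\varepsilon^{-2})^{1/p}\|g\|_{L^p(S)}. \tag{3.2}
$$
Multiply (3.1) by $\phi^\varepsilon(\cdot-x)$ and integrate the term $Z(G_t)$ by parts. Since $|\operatorname{div}(\phi^\varepsilon(\cdot-x)Z)|\lesssim a\varepsilon^{-2}$ and $|G_t|\le P|g|$, we obtain
$$
t\,|\langle g_t-Pg\rangle|\le2a\langle|g_t|\rangle+C\big(a[g]+[Zg]\big). \tag{3.3}
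$$
If $g\ge0$, the first term on the right can be absorbed because $t\ge4a$. Thus
$$
\langle g_t\rangle\lesssim[g]+t^{-1}[Zg]\lesssim\nu\varepsilon^{-2}\int_S\big(g+t^{-1}|Zg|\big)\qquad(g\ge0). \tag{3.4}
$$

Now let $g$ be Lipschitz with $|g|\le1$, and split
$$
f=(1-\chi)f+\chi g+\chi(f-g).
$$
By (3.3) applied to $1-\chi$, the first piece contributes at most
$$
\langle(1-\chi)_t\rangle+\langle P(1-\chi)\rangle\le2\eta+Ca/t.
$$
For the second piece use (3.3), (3.2) and $|Z(\chi g)|\le a+b|\nabla g|$. For the orbit average of the third piece use (3.2). The result is
$$
|\langle f_t-Pf\rangle|\le2\eta+C\frac at+C\Big(\frac\nu{\varepsilon^2}\Big)^{1/p}\Big(\|f-g\|_p+\frac bt\|\nabla g\|_p\Big)+\big\langle(\chi|f-g|)_t\big\rangle. \tag{3.5}
$$
Taking $p=\infty$ gives the bound with $\mathcal E_\infty$. Taking $p=1$ and letting $g\to f$ in $L^1$ with $\limsup\|\nabla g\|_1\le\|f\|_{BV}$ gives the bound with $\mathcal E_{BV}$.

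For $\mathcal E_p$, put $\delta_j=2^{-j}b/t$ and $k_j=K_p(f,\delta_j)$. We may assume that $f$ is nonconstant, so that $k_j>0$. Choose Lipschitz functions $g^j$ with $|g^j|\le1$ and
$$
\|f-g^j\|_p+\delta_j\|\nabla g^j\|_p\le2k_j.
$$
Use (3.5) with $g=g^0$. To estimate its last term, write
$$
f-g^0=\sum_{j=0}^{N-1}(g^{j+1}-g^j)+(f-g^N).
$$
Since $k_{j+1}\le k_j$, the function $h=g^{j+1}-g^j$ satisfies $\|h\|_p\le4k_j$ and $\|\nabla h\|_p\le6k_j/\delta_j$. Apply Jensen's inequality, then (3.4) to $\chi|h|^p$, and then Hölder's inequality:
$$
\big\langle(\chi|h|)_t\big\rangle^p\le\big\langle(\chi|h|^p)_t\big\rangle
\lesssim\frac\nu{\varepsilon^2}\Big(\|h\|_p^p+\frac bt\|h\|_p^{p-1}\|\nabla h\|_p\Big)
\lesssim\frac{2^j\nu}{\varepsilon^2}\,k_j^p.
$$
Finally, because the flow preserves area,
$$
\big\langle|f-g^N|_t\big\rangle\lesssim\varepsilon^{-2/p}k_N\le(2^N\nu\varepsilon^{-2})^{1/p}k_N.
$$
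Summing these bounds proves the lemma. ∎

## 4. Upper bounds in Theorem 1

In this section implicit constants may depend on $H,s,p,\kappa,R$. They do not depend on $t$, $\varepsilon$, the ball, or the large parameter $A$ introduced below.

### Step 1: reduction to good balls

Let $\varepsilon\le r\le1$. Then $\|1_{B_r}-\phi^\varepsilon*1_{B_r}\|_1\lesssim\varepsilon r$. Since $\mathcal N$ is a finite union of points and compact smooth arcs, we also have
$$
\big|B_r(z)\cap\{\operatorname{dist}(\cdot,\mathcal N)<2\varepsilon\}\big|\lesssim\varepsilon r.
$$
At points outside $M$ whose distance to $\mathcal N$ is at least $2\varepsilon$, the mollification of $f_t-Pf$ vanishes. Using $|f_t-Pf|\le2$, we get, for some $C_0\ge1$,
$$
\frac1{\pi r^2}\Big|\int_{B_r(z)}(f_t-Pf)\Big|\le C_0\frac\varepsilon r+\sup_{\text{good balls}}|\langle f_t-Pf\rangle|.
$$
Hence, for small $\varepsilon$, we have $\mathcal G_\kappa(f,t)\le2C_0\varepsilon/\kappa$ as soon as
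$$
|\langle f_t-Pf\rangle|\le\kappa/2\quad\text{for every good ball of radius }\varepsilon. \tag{4.1}
$$
We apply Lemma 5 with $\eta=\kappa/8$. It then suffices to make $a/t$ and $\mathcal E$ small.

### Step 2: the parameters

In an annulus or a disc, take $\chi=1$. On $S$ we have $|y|\gtrsim\varepsilon$. In an annulus, moreover, $\theta$ varies by $O(\varepsilon)$ on $B$. By (2.2) we may take
$$
\begin{array}{llll}
\text{annulus:}&a\asymp\varepsilon^{-n},&b\asymp\varepsilon^{1-n},&\nu\asymp\varepsilon,\\
\text{disc:}&a\asymp\varepsilon^{-m},&b\asymp\varepsilon^{1-m},&\nu=1.
\end{array} \tag{4.2}
$$

Now let $B=B_\varepsilon(x)$ lie in a collar. The distances to $\Sigma$ and to the set of saddles each vary by a factor of at most $3$ on $\overline B$. By Lemma 4(a), $y\asymp y_B:=y(x)\gtrsim\varepsilon^2$ on $S$. Put
$$
\varrho=\sqrt{y_B}\,\log(1/y_B),\qquad\text{so that }\ \varepsilon\lesssim\varrho\lesssim1.
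$$
By Lemma 4(b) and (d), on $S$ we have
$$
P1_B\lesssim\varepsilon/\varrho,\qquad P1_{\{|u|\le2\varrho\}}\lesssim\frac{\log\ell}{\ell}.
$$
The second average is at most $\eta$ if $y_B$ is below some threshold $y_\eta>0$.

If $y_B\le y_\eta$, take $\chi=\chi_0(|u|/\varrho)$, where $\chi_0$ is smooth with values in $[0,1]$, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. On $\{|u|\ge\varrho\}$, Lemma 4(c) gives $|Z|\lesssim\varrho$. Hence $\chi|Z|\lesssim\varrho$ and $|Z\chi|\lesssim1$.

If $y_B>y_\eta$, take $\chi=1$. Then $|Z|\lesssim1\lesssim\varrho$.

Since $\ell^2\lesssim\log^2(1/\varepsilon)\lesssim1/\varepsilon$, in both cases we may take
$$
\text{collar:}\qquad a\asymp\varepsilon^{-1},\qquad b\asymp\varrho,\qquad\nu\asymp\varepsilon/\varrho.
$$
Thus annuli and collars both satisfy
$$
a\lesssim\varepsilon^{-n},\qquad b\lesssim\varepsilon^{1-n},\qquad b\nu\lesssim\varepsilon^{2-n},\qquad\varepsilon\lesssim\nu\lesssim1. \tag{4.3}
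$$
For any fixed $y_1>0$, (4.3) also holds for balls in the part $\{y\ge y_1\}$ of a disc, with constants depending on $y_1$.

### Step 3: balls satisfying (4.3)

Let $\|f\|_{s,p}\le R$ and $\varepsilon\ge A\,r_{\rm o}(t)$, with $A\ge1$ and $t\ge3$. Since $r_{\rm o}(t)\ge t^{-1/n}$, we have
$$
a/t\lesssim A^{-1},\qquad b/t\lesssim\varepsilon,\qquad2^N\asymp1/\nu,\qquad N+1\lesssim\log t.
$$
Write $K_p(f,2^{-j}b/t)=c_j(2^{-j}b/t)^s$. By (1.3), $c_j\lesssim1$, and $\sum_j c_j^p\lesssim1$ if $s<1$. By definition,
$$
\mathcal E_p^p=\frac\nu{\varepsilon^2}\Big(\frac bt\Big)^\sigma\Big(\sum_{j=0}^N2^{j(1-\sigma)/p}c_j\Big)^p.
$$
We sum the geometric series when $\sigma\ne1$ and use Hölder's inequality when $\sigma=1<p$:
$$
\begin{array}{ll}
\sigma<1:&\mathcal E_p^p\lesssim\varepsilon^{-2}(b\nu/t)^\sigma\lesssim t^{-\sigma}\varepsilon^{-2-(n-2)\sigma},\\[3pt]
\sigma=1<p:&\mathcal E_p^p\lesssim(N+1)^{p-1}\,b\nu/(t\varepsilon^2)\lesssim(\log t)^{p-1}\,t^{-1}\varepsilon^{-n},\\[3pt]
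\sigma>1:&\mathcal E_p^p\lesssim\nu\varepsilon^{-2}(b/t)^\sigma\lesssim b\nu/(t\varepsilon^2)\lesssim t^{-1}\varepsilon^{-n}.
\end{array}
$$
If $s=p=1$, we use instead $\mathcal E_{BV}\lesssim t^{-1}\varepsilon^{-n}$. In every case the right side is $O(A^{-1})$. So (4.1) holds on these balls once $A$ is large.

### Step 4: discs

Suppose that $\sigma\le2$ and $\varepsilon\ge A\,r_{\rm c}(t)$. Then $r_{\rm c}(t)\ge t^{-1/m}$. By (4.2) we have $a/t\lesssim A^{-1}$, $N=0$, and
$$
\mathcal E_p^p\lesssim\varepsilon^{-2}(b/t)^\sigma\lesssim t^{-\sigma}\varepsilon^{-2-(m-1)\sigma}\lesssim A^{-1}.
$$
Together with Step 3, this proves the upper bound in (a) for $\sigma\le2$.

Suppose next that $f$ is continuous at the centres. Choose $y_1>0$ so that $f$ oscillates by at most $\kappa/2$ on the invariant set $\{y\le2y_1\}$ of each disc. On that set $|f_t-Pf|\le\kappa/2$. For small $\varepsilon$, a good ball in a disc lies either in $\{y\le2y_1\}$ or in $\{y\ge y_1\}$. In the first case (4.1) is immediate, and in the second Step 3 applies. This proves (b).

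If $\sigma>2$, then $W^{s,p}\subset C^{0,s-2/p}$, so $y_1$ can be chosen uniformly for $\|f\|_{s,p}\le R$. This completes the upper bound in (a).

If $f$ is continuous, treat the centres in the same way and take $\varepsilon=At^{-1/n}$. On the remaining balls $a/t\lesssim A^{-1}$ and $\mathcal E_\infty\le K_\infty(f,C\varepsilon)\to0$.

If $f$ is merely bounded, fix any small $\varepsilon$. Then $a/t\to0$ and $\mathcal E_1\to0$ as $t\to\infty$, uniformly over good balls. These two observations prove the upper bounds in (c). ∎

## 5. Lower bounds in Theorem 1

Suppose that $\|f\|_\infty=1$, $Pf=0$, and $f_t=1$ on a ball of radius $r$. Then every radius up to $r$ fails the condition defining $\mathcal G_\kappa$, so $\mathcal G_\kappa(f,t)\ge r$.

Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $|\psi|\le1$, $\int\psi=0$ and $\psi=1$ near $0$. For $0<d\le1$, let $\psi^d$ be the $1$-periodic extension of $\psi(\theta/d)$.

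### A smooth datum

In an annulus of order $n$, take $f=\zeta_0(y)\psi^1(\theta)$, where $0\le\zeta_0\le1$ is a smooth cutoff equal to $1$ near $y=0$. Since $|\Omega(y)-\Omega(0)|\lesssim|y|^n$, there is $c>0$ such that $f_t=1$ on
$$
\{0\le y\le ct^{-1/n},\ |\theta-t\Omega(0)|\le c\}.
$$
Hence $\mathcal G_\kappa(f,t)\gtrsim t^{-1/n}$. This completes (c). It also proves all the required lower bounds for $r_{\rm o}$ when $\sigma>1$ or $s=p=1$.

### Concentrated data

In the remaining cases, let $r_*$ be either $r_{\rm o}$, with $\sigma<1$ or $\sigma=1<p$, or $r_{\rm c}$, when this is nonzero. We work in an annulus of order $n$ or a disc of order $m$, respectively.

**Lemma 6.** *For every $\delta>0$ there is $c_\delta>0$ with the following property. For all large $t$ there are $\varepsilon\in(0,r_*(t)]$ and a Lipschitz function $f$, supported in $\{\varepsilon\le y\le4\varepsilon\}$, such that*
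$$
\|f\|_\infty=1,\qquad Pf=0,\qquad\|f\|_{s,p}\le\delta,
$$
*and $f_t=1$ on a ball of radius $c_\delta r_*(t)$.*

*Proof.* Fix $\zeta\in C_c^\infty(1,4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2,3]$. For $\varepsilon\le d\le1$ put
$$
F^d(y,\theta)=\zeta(y/\varepsilon)\,\psi^d\big(\theta+t\Omega(y)\big).
$$
Then $PF^d=0$ and $(F^d)_t=\zeta(y/\varepsilon)\psi^d(\theta)$.

In the first three cases below we take $\varepsilon=\gamma r_*(t)$, with $\gamma\in(0,1)$ small and fixed. In each of them the formula for $(F^d)_t$ shows that $f_t=1$ on a ball of radius $\gtrsim\varepsilon$. It remains to bound the norm.

*Annulus, $\sigma<1$.* Take $f=F^\varepsilon$. Its support has area $O(\varepsilon^2)$ and its gradient is $O(\varepsilon^{-1}+t\varepsilon^{n-2})$. By (1.4),
$$
\|f\|_{s,p}^p\lesssim\varepsilon^{2-\sigma}+t^\sigma\varepsilon^{2+(n-2)\sigma}=o(1)+\gamma^{2+(n-2)\sigma}.
$$

*Annulus, $\sigma=1<p$.* Let $N=\lfloor\log_2(1/\varepsilon)\rfloor\gtrsim\log t$, and take $f=N^{-1}\sum_{j=1}^NF^{2^{-j}}$. For large $t$ we have $t\varepsilon^n\ge1$. So $F^{2^{-j}}$ has gradient $O(2^jt\varepsilon^{n-1})$, and its support has area $O(2^{-j}\varepsilon)$. By (1.4),
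$$
\|f\|_{s,p}^p\lesssim N^{1-p}\,t\varepsilon^n\lesssim\gamma^n.
$$

*Disc, $\sigma<2$.* Take $f=F^1$. Its support has area $O(\varepsilon^2)$ and its gradient is $O(\varepsilon^{-1}+t\varepsilon^{m-1})$. Hence
$$
\|f\|_{s,p}^p\lesssim\varepsilon^{2-\sigma}+t^\sigma\varepsilon^{2+(m-1)\sigma}=o(1)+\gamma^{2+(m-1)\sigma}.
$$
In each of these three cases, choosing $\gamma$ small and then $t$ large gives $\|f\|_{s,p}\le\delta$.

*Disc, $\sigma=2$.* Here $p\ge2$. Let $\varepsilon=r_{\rm c}(t)=t^{-1/m}$ and $\xi_0=(2\varepsilon,0)$. Choose a smooth radial $\vartheta$ with $1_{B_{1/2}}\le\vartheta\le1_{B_1}$, and set
$$
f=\frac1N\sum_{j=1}^N\Big[\vartheta\Big(\frac{2^j(\xi-\xi_0)}\varepsilon\Big)-\vartheta\Big(\frac{2^j(\xi+\xi_0)}\varepsilon\Big)\Big].
$$
This function is odd in $\xi$, so $Pf=0$. The gradients of the summands have almost disjoint supports, and (1.4) gives $\|f\|_{s,p}^p\lesssim N^{1-p}$. Fix $N$ so large that $\|f\|_{s,p}\le\delta$.

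On $\{y\le4\varepsilon\}$ we have $ty|\Omega'|\lesssim1$, so $\Phi_t$ is uniformly bi-Lipschitz there. Hence $f_t=1$ on a ball of radius $\gtrsim2^{-N}\varepsilon$. ∎

Lemma 6 and the smooth datum give the lower bound in (a).

For (d), apply Lemma 6 with $\delta=2^{-i}$ at times $t_i\to\infty$. Choose the $t_i$ inductively, so large that the sets $\{\varepsilon_i\le y\le4\varepsilon_i\}$ are disjoint and $\omega(t_i)\le c_{2^{-i}}/i$. These sets are invariant. The sum $f$ of the resulting functions therefore lies in $W^{s,p}$ and satisfies $\|f\|_\infty=1$, $Pf=0$ and
$$
\mathcal G_\kappa(f,t_i)\ge i\,\omega(t_i)\,r_*(t_i).
$$
One of $r_{\rm o}$ and $r_{\rm c}$ dominates the other for all large $t$, and the data built in an annulus vanish near the centres. This proves (d) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For the vortex (1.1), use polar coordinates $(y,2\pi\theta)$ on the whole disk. Then $\Omega=-y$, $Z=-x/|x|$ and $\beta=0$. Identity (3.1) becomes
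$$
t(g_t-Pg)=(QZg)_t-Z(G_t).
$$
Let $|g|\le1$, so that $|G|\le\frac14$. The convex set $D=B_r(z)\cap B_1$ has perimeter at most $2\pi r$, and $\int_D|x|^{-1}dx\le2\pi r$ by rearrangement. Apply the divergence theorem, removing a small disk about the origin and letting its radius tend to zero. This gives
$$
\Big|\int_DZ(G_t)\Big|\le\tfrac14(2\pi r+2\pi r)=\pi r.
$$
Estimate $(QZg)_t$ and $(f-g)_t-P(f-g)$ by Hölder's inequality, and minimize over $g$. For all $1\le p\le\infty$ and all $r,t>0$ we obtain
$$
\frac1{\pi r^2}\Big|\int_{B_r(z)}(f_t-Pf)\Big|\le\frac1{tr}+2(\pi r^2)^{-1/p}K_p(f,1/t). \tag{6.1}
$$
With $p=\infty$, this gives the upper bound in (a). With $p<\infty$ it gives
$$
\mathcal G_\kappa(f,t)\le\max\Big\{\frac2{\kappa t},\ \Big(\frac{4K_p(f,1/t)}\kappa\Big)^{p/2}\Big\}.
$$
Part (b) now follows from (1.3). For its last assertion, note that the second inequality in (1.3) implies $K_p(f,\delta)=o(\delta^s)$ when $s<1$.

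For the lower bound in (a), let $f=x_1$. Then $Pf=0$ and $f_t=y\cos2\pi(\theta+ty)$. Consider the ball of radius $A/t$ centred at the boundary point with angle $\theta_0$. After rescaling to unit size, its intersection with the disk converges to a half-disk. The average of $f_t$ over the ball is therefore
$$
\frac2\pi\int_0^1\sqrt{1-v^2}\,\cos2\pi(\theta_0+t-Av)\,dv+o(1)
$$
as $t\to\infty$, uniformly in $\theta_0$ and in $A\in(0,A_0]$, for each fixed $A_0$.

The maximum of the main term over $\theta_0$ is $\frac2\pi|I(2\pi A)|$, where $I(k)=\int_0^1\sqrt{1-v^2}\,e^{ikv}dv$. We have $I(0)=\pi/4$. Integration by parts gives
$$
k\operatorname{Im}I(k)=\int_0^1\frac{v\,(1-\cos kv)}{\sqrt{1-v^2}}\,dv,
$$
which is positive for $k>0$ and tends to $1$ as $k\to\infty$. Hence $\frac2\pi|I(2\pi A)|\ge2c/(1+A)$ for an absolute $c>0$. For large $t$, every radius $A/t$ with $0<A\le c/\kappa-1$ thus fails the condition defining $\mathcal G_\kappa$. ∎

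## 7. Proof of Theorem 3

### Upper bound

By density it suffices to bound $\int(f_t-Pf)\varphi$ for smooth $f,\varphi$ of $H^1$ norm at most $1$. Up to a null set, $M$ is a finite disjoint union of sets $\{y\in J\}$, where $J$ is an interval in one of our charts. We treat each such set separately.

Write $\tilde f=f-Pf$ and $\tilde\varphi=\varphi-P\varphi$, and let $|\cdot|_y$ be the $L^2(\mathbb T)$ norm at level $y$. Set
$$
X(y)=\int_{\mathbb T}\tilde f_t\,\tilde\varphi\,d\theta,\qquad Y(y)=\int_{\mathbb T}(Qf)_t\,\tilde\varphi\,d\theta,
$$
$$
D_0(y)=|\tilde f|_y\,|\tilde\varphi|_y,\qquad D_1(y)=|\partial_yf|_y\,|\tilde\varphi|_y+|\tilde f|_y\,|\partial_y\varphi|_y.
$$
We must estimate $\int_JXw\,dy$. Since $Qf=Q\tilde f$, the Cauchy–Schwarz inequality gives
$$
|X|,|Y|\le D_0,\qquad|D_0'|\le D_1,\qquad|Y'+t\Omega'X|\le D_1.
$$
Put $v=w/\Omega'$. On an interval $[y_-,y_+]$ where $\Omega'\neq0$, integration by parts yields
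$$
t\,\Big|\int_{y_-}^{y_+}Xw\,dy\Big|\le\sum_\pm(D_0|v|)(y_\pm)+\int_{y_-}^{y_+}\big(D_0|v'|+D_1|v|\big)\,dy. \tag{7.1}
$$

*Annuli.* Here $\int(D_0+D_1)\,dy\lesssim1$, and therefore $\sup D_0\lesssim1$. Let $\delta=t^{-1/n}$. The region $|y|\le\delta$ contributes $O(\delta)$.

On $|y|\ge\delta$ we have $\sup|v|+\int|v'|\lesssim\delta^{1-n}$. This follows from (2.2) if the order is at least $2$, and from the smoothness of $v$ if the order is $1$. By (7.1), the total contribution is $O(\delta+\delta^{1-n}/t)=O(t^{-1/n})$.

*Discs.* The Poincaré inequality on circles gives $|\tilde f|_y\lesssim y|\nabla f|_y$, and likewise for $\varphi$. Hence
$$
\int\big(D_0/y+D_1\big)\,dy\lesssim\int|\nabla f|_y\,|\nabla\varphi|_y\;y\,dy\lesssim1,
$$
and again $\sup D_0\lesssim1$. Let $\delta=t^{-1/m}$. The region $y\le\delta$ contributes $O(\delta^2)$.

On $y\ge\delta$, (2.2) gives $|v|+y|v'|\lesssim1+\delta^{2-m}$. By (7.1), the total contribution is $O(t^{-2/m}+t^{-1})$.

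*Collars.* Since $\partial_y/\Omega'=Z-\beta Tu$, Lemma 4 gives
$$
|v|\,|\partial_yf|\lesssim w\ell^3|\nabla f|,\qquad|v|\,|\partial_y\varphi|\lesssim w\ell^3|\nabla\varphi|,\qquad|v'|\lesssim w\ell^2.
$$
The integral on the right of (7.1) is therefore at most a constant times
$$
\|f\|_{H^1}\|\ell^3\varphi\|_{L^2(U)}+\|\varphi\|_{H^1}\|\ell^3f\|_{L^2(U)}.
$$
This is $O(1)$, because $H^1\subset L^4$ and $\int_0^{y_0}\ell^{12}w\,dy<\infty$.

The boundary term at $y_-$ vanishes as $y_-\to0$, since $f$ and $\varphi$ are bounded and $|v|\lesssim y\ell^3$. The boundary term at a fixed positive level is $O(1)$, as in an annulus. So each collar contributes $O(t^{-1})$.

Adding the three kinds of contribution proves the upper bound.

### Lower bound

In an annulus of order $n$, take $f=\zeta_0(y)\cos2\pi\theta$, with $\zeta_0$ as in Section 5. Testing $f_t$ against itself and using $\|f_t\|_{H^1}\lesssim t$ gives $\|f_t\|_{H^{-1}}\gtrsim t^{-1}$.

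If $n\ge2$, test instead against $\zeta_0\cos2\pi\theta$ and $\zeta_0\sin2\pi\theta$. The stationary phase expansion at a critical point of order $n$ [12, Chapter VIII] gives
$$
\|f_t\|_{H^{-1}}\gtrsim\Big|\int\zeta_0^2\,w\,e^{2\pi it\Omega}\,dy\Big|\asymp t^{-1/n}.
$$

In a disc of order $m$, take $f=\zeta(y/\varepsilon)\cos2\pi\theta$ with $\varepsilon=t^{-1/m}$. Then $\|f\|_{H^1}+\|f_t\|_{H^1}\lesssim1$ and $\int f_t^2\asymp\varepsilon^2$. Testing $f_t$ against itself gives $\|f_t\|_{H^{-1}}\gtrsim t^{-2/m}$. ∎
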